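# Self-similar limits of the growth-fragmentation eigenproblem beyond power laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez, Doumic and Gabriel found the limits of the Malthus exponent and of the rescaled size distribution when growth becomes very slow or very fast, assuming power-like coefficients. We show that their eigenvalue limits need no power law and no convergence of the kernel. We extend their self-similarity theorem to coefficients that vary regularly in an integrated sense, and prove that regular variation is necessary. We also treat the critical index, which their theorem excludes. There self-similarity can persist, at a different scale and with a different profile.

## 1. The problem and previous results

For $\alpha>0$ consider
$$\alpha(\tau U)'+(\beta+\lambda)U=2\int_x^\infty\beta(y)\kappa(x,y)U(y)\,dy,\qquad \tau U(0)=0,\quad U\ge0,\quad\int U=1. \tag{1}$$
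Let $p_y$ be the law of $x/y$ under $\kappa(dx,y)$. As the boundary condition presupposes, we exclude fragments of size zero, both in $\kappa$ and in its limits. Put
$$Kf(y)=\int f(zy)\,p_y(dz),\qquad B(x)=\int_0^x\frac\beta\tau,\qquad T(x,y)=\int_x^y\frac1\tau,\qquad g=\frac\tau x,\qquad b=\frac{x\beta}\tau .$$
We identify densities with measures and write $\sigma(f)=\int f\,d\sigma$ and $(\sigma K)(f)=\sigma(Kf)$. Our standing assumptions are:

* **(H1)** $(p_y)$ is a measurable family of probability measures on $(0,1]$, with mean $1/2$ and second moment at most $c<1/2$.
* **(H2)** $\tau,\beta:(0,\infty)\to(0,\infty)$ are measurable, $B$ and $T$ are finite, and $B(ux)-B(x)\to\infty$ as $x\to\infty$ for every $u>1$.

One inequality will also use:

* **(H3)** Either $\int_0^1dx/\tau<\infty$, or $p_y((0,R/y])\to0$ as $y\to\infty$ for every $R$.

All three follow from the hypotheses of [1, 2].

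A *solution* is a number $\lambda>0$ and a probability density $U$ such that $(1+\beta)U$ has finite moments of all orders $r\ge0$ and (1), integrated over $(0,x]$, holds for a.e. $x$. There is exactly one solution $(\lambda_\alpha,U_\alpha)$ (Proposition 7). Set
$$\Lambda_\alpha=\lambda_\alpha/\alpha,\qquad \mu_\alpha=\beta U_\alpha/\lambda_\alpha .$$
Thus $\Lambda_\alpha$ is the eigenvalue for the rates $(\tau,\beta/\alpha)$, and $\mu_\alpha$ is the law of the size at division. Throughout, $L\in\{0,\infty\}$.

**Previous results.** Calvez, Doumic and Gabriel [1, Theorems 1 and 2] work under the existence hypotheses of [2], which include polynomial bounds on $\tau$ and $\beta$. They assume that $p_y$ converges as $y\to L$, and that
$$\tau\sim\tau_0x^\nu,\qquad\beta\sim\beta_0x^\gamma\quad(x\to L),\qquad \rho:=1+\gamma-\nu>0 .$$
They prove that, as $\alpha\to L$, the density $U_\alpha$ viewed at scale $\alpha^{1/\rho}$ converges in $L^1$ with all moments, and $\alpha^{-\gamma/\rho}\lambda_\alpha$ has a positive limit. Hence $\lambda_\alpha\to\lim_L\beta$ and $\Lambda_\alpha\to\lim_Lg$.

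Without power laws they obtain partial results. These include three of the eight inequalities of Theorem 1 below, under extra hypotheses and in one case only up to a constant factor [1, Theorem 3]. They ask whether $\beta\to0$ (respectively $g\to0$) is necessary and sufficient for $\lambda_\alpha\to0$ (respectively $\Lambda_\alpha\to0$) [1, Appendix 2].

To my knowledge these remain the best results on the limits $\alpha\to L$. Later work treats existence and spectral gaps for fixed coefficients [3, 4, 5], monotonicity in the coefficients [6, 7], and time-dependent critical equations in which $b$ is constant or piecewise constant [8–11]. An integrated condition like (H2) appears in [5]. The function $\psi_C$ below is essentially the cumulant of [9], and the constant $3+2\sqrt2$ occurs in [5] in a sufficient condition for a spectral gap.

## 2. New results

**Theorem 1 (arbitrary coefficients).** As $\alpha\to L$ and $x\to L$,
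$$\liminf\beta(x)\le\liminf\lambda_\alpha\le\limsup\lambda_\alpha\le\limsup\beta(x),$$
$$\liminf g(x)\le\liminf\Lambda_\alpha\le\limsup\Lambda_\alpha\le\limsup g(x).$$
Here (H3) is assumed only for the lower bound on $\lambda_\alpha$ when $L=\infty$.

Given scales $a_\alpha>0$, write $\hat U_\alpha(x)=a_\alpha U_\alpha(a_\alpha x)$, and define $\hat\mu_\alpha$ likewise. A positive measurable $f$ is *regularly varying of index $k$* at $L$ if $f(ux)/f(x)\to u^k$ for all $u>0$. We use the standard facts from [12, Chapter 1]: uniform convergence, Potter's bounds, Karamata's theorem and the existence of asymptotic inverses.

**Theorem 2 (regular and rapid variation).** Suppose $p_y\to p$ weakly on $(0,1]$ as $y\to L$. Suppose there are $\rho\in(0,\infty]$, $\nu\in\mathbb R$ and a function $\tilde g>0$ such that, for every $u>0$, as $x\to L$, we have $B(ux)/B(x)\to u^\rho$ and
$$\tilde g(x)\,T(x,ux)\to T_*(1,u),\qquad T_*(x,y):=\int_x^ys^{-\nu}ds. \tag{2}$$
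Take $a_\alpha=B^{-1}(\alpha)$. Then, as $\alpha\to L$,
$$\lambda_\alpha\sim\theta\,\alpha\,\tilde g(a_\alpha),\qquad \hat U_\alpha\to v,\qquad\hat\mu_\alpha\to\mu_*,$$
weakly and with all moments. The limits are as follows.

* If $\rho<\infty$, then $(\theta,v,\mu_*)$ is $(\lambda_1,U_1,\mu_1)$ for the growth rate $x^\nu$, the division rate $\rho x^{\rho+\nu-1}$ and the kernel $p$.
* If $\rho=\infty$, then $\mu_*=\delta_1$, $\theta>0$ is the root of $2\int e^{-\theta T_*(z,1)}p(dz)=1$, and
$$v(x)=2\theta x^{-\nu}\,\mathbf 1_{x<1}\int_{(0,x]}e^{-\theta T_*(z,x)}p(dz).$$

If $\tau$ is regularly varying of index $\nu$, then (2) holds with $\tilde g=g$, and $x^r\hat U_\alpha\to x^rv$ in $L^1$ for all $r\ge0$.

This contains [1, Theorem 2]. It also covers, for instance, $\tau=1$, $\beta=e^x$, $p=\delta_{1/2}$, where $\lambda_\alpha\sim(2\log2)\,\alpha/\log\alpha$ as $\alpha\to\infty$.

**The question of [1].** Its conditions are sufficient by Theorem 1, but they are not necessary. Take $p_y=\delta_{1/2}$ and $S=\bigcup_{n\ge1}[2^n,2^n+1]$, and apply Theorem 2.

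* For $L=\infty$, let $\tau=1+x\mathbf 1_S$ and $\beta=\tau/\sqrt x$. Then $B=2\sqrt x$, $\tilde g=1/x$ and $\lambda_\alpha\sim4\theta/\alpha$.
* For $L=0$, let $\tau=\beta=x^2+\mathbf 1_S(1/x)$. Then $B=x$, $\tilde g=x$ and $\lambda_\alpha\sim\theta\alpha^2$.

In both cases $\lambda_\alpha\to0$ and $\Lambda_\alpha\to0$, while neither $\beta$ nor $g$ tends to $0$.

For the critical index $\rho=0$ we assume:

* **(K)** $p_y=p$ for all $y$, and the set of real $q$ with $m(q):=\int z^qp(dz)<\infty$ is open.

This holds for equal mitosis and for uniform and symmetric beta kernels. For $C>0$ let
$$\psi_C(q)=q+C(2m(q)-1),\qquad H(C)=\min_q\psi_C(q).$$
The function $\psi_C$ is strictly convex and tends to $+\infty$ at both ends of its domain. Its minimiser $q(C)$ solves $-2m'(q)=1/C$, so it is smooth and increasing in $C$. The function $H$ is concave and equals $1$ where $q(C)=1$. It is negative for small $C$ (take $q<0$) and for large $C$ (take $q=2$). So $H$ has exactly two zeros $b_-<b_+$. Since $\psi_C>0$ on $[0,1]$, the numbers $q_\pm=q(b_\pm)$ satisfy $q_-<0$ and $q_+>1$.

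**Theorem 3 (critical index).** Assume (K). Let $\tau$ and $\beta$ be regularly varying at $L$ with indices $1+\gamma$ and $\gamma$.

(a) Suppose $\gamma\ne0$ and $b$ is equivalent at $L$ to an increasing function. Let $\pm$ be the sign of $\gamma$. There are scales $a_\alpha\to L$ such that
$$b(a_\alpha)\sim b_\pm\alpha,\qquad\lambda_\alpha\sim\alpha g(a_\alpha),\qquad(\hat U_\alpha,\hat\mu_\alpha)\to(v,\mu_*)\ \text{ in }L^1 .$$
The limits are positive, and they are the unique probability densities satisfying
$$v=x^{-1-\gamma}G,\qquad\mu_*=b_\pm G/x,\qquad G(x)=(2\mu_*K-\mu_*-v)((0,x]). \tag{3}$$
If $\gamma>0$, then $v(x)\sim\ell\,x^{-1-\gamma-q_+}\log x$ as $x\to\infty$, for some $\ell>0$.

(b) Suppose $\gamma=0$ and $g(x)\sim F(b(x))$ as $x\to L$, with $F$ regularly varying of index $k$ at $L$. Then
$$\lambda_\alpha\sim\alpha F(\alpha)\max_{C>0}C^kH(C).$$

For the uniform kernel, $H(C)=2\sqrt{2C}-1-C$ and $b_\pm=3\pm2\sqrt2$. Hence, as $\alpha\to\infty$,
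$$\tau\sim x^2,\ \ \beta\sim x\log x\quad\Longrightarrow\quad\log\lambda_\alpha\sim(3+2\sqrt2)\,\alpha,$$
$$\tau\sim1,\ \ \beta\sim x^{-1}\log x\quad\Longrightarrow\quad\log\lambda_\alpha\sim-(3-2\sqrt2)\,\alpha .$$
In these examples $\log a_\alpha\sim b_\pm\alpha$, whereas $\log B^{-1}(\alpha)\sim\sqrt{2\alpha}$. Part (a) locates $a_\alpha$ only through $b(a_\alpha)$, which is why these formulas are logarithmic.

Call the problem *self-similar at $L$* if, for some scales $a_\alpha$, both $\hat U_\alpha$ and $\hat\mu_\alpha$ converge weakly to a.e. positive probability densities on $(0,\infty)$.

**Theorem 4 (converse).** Suppose $p_y\to p$ weakly on $(0,1]$ as $y\to L$, and the problem is self-similar at $L$. Then (2) holds for some $\nu$ and $\tilde g$. Moreover, there are $A>0$, $\rho\ge0$ and an increasing function $n$ such that
$$\frac{B(ux)-B(x)}{n(x)}\to A\int_1^us^{\rho-1}ds\qquad(x\to L,\ u>0),$$
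and $(\rho,\nu)\ne(0,1)$.

**Corollary 5 (classification).** Assume (K), and let $\tau$ and $\beta$ be monotone near $L$. The problem is self-similar at $L$ if and only if both of the following hold:

* $\tau$ and $\beta$ are regularly varying at $L$, with indices $(\nu,\gamma)\neq(1,0)$;
* $x\beta/\tau$ is equivalent at $L$ to an increasing function.

Menon and Pego [13] proved a characterisation of the same type for the long-time behaviour of Smoluchowski's equation.

## 3. The eigenproblem for fixed $\alpha$

We drop the index $\alpha$. Letting $x\to\infty$ in the integrated equation gives $\alpha\tau U\to\int\beta U-\lambda$. This limit is zero, because $\int\tau U\,dB=\int\beta U<\infty$ and $B(\infty)=\infty$. So $\mu$ is a probability density. The flux $G=\tau U/\Lambda$ has a right-continuous version satisfying
$$G(x)=(2\mu K-\mu-U)((0,x])\in[0,2],\qquad\mu=\frac{B'}\alpha G=\frac b\alpha\frac Gx,\qquad U=\frac\Lambda g\frac Gx. \tag{4}$$
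If $\phi$ is locally absolutely continuous and $\int_0^x|\phi'|$ is bounded by a polynomial, Fubini's theorem gives
$$\int_0^\infty D\phi\,dx=0,\qquad D\phi:=\phi'G+(2K\phi-\phi)\mu-\phi U. \tag{5}$$
Solving the linear equation (4) for $G$, with $G(0+)=0$, gives
$$G(y)=2\int_{(0,y]}e^{-(B(y)-B(x))/\alpha-\Lambda T(x,y)}\,\mu K(dx). \tag{6}$$

We now pass to the classical next-generation formulation [14]. Let $E$ be a standard exponential variable, and define
$$Y_x=B^{-1}(B(x)+\alpha E),\qquad P_\Lambda f(y)=2\int\mathbb E\big[e^{-\Lambda T(zy,Y_{zy})}f(Y_{zy})\big]\,p_y(dz).$$
Let $\xi$ have law $\mu K$ and be independent of $E$, and put $Y=Y_\xi$. Then (4) and (6) give
$$\begin{aligned}G(y)&=2\,\mathbb E\big[e^{-\Lambda T(\xi,y)};\ \xi\le y<Y\big],\\ \mu(f)&=2\,\mathbb E\big[e^{-\Lambda T(\xi,Y)}f(Y)\big],\\ U((0,y])&=2\,\mathbb E\big[1-e^{-\Lambda T(\xi\wedge y,\,Y\wedge y)}\big].\end{aligned}\tag{7}$$
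In particular $\mu=\mu P_\Lambda$, and $(\mu+U)(f)\le\mu(P_0f)$ for nondecreasing $f\ge0$.

Conversely, suppose $\Lambda>0$ and a probability measure $\mu$ with all moments finite satisfy $\mu=\mu P_\Lambda$. Define $G$ by (6) and put $U=\Lambda G/\tau$. Then (4) and (7) hold, so $U$ has mass $1$ and finite moments, and $(\alpha\Lambda,U)$ is a solution.

For $u>1$ put
$$X(u)=\sup\{x:\ B(ux)-B(x)<\alpha\}.$$
By (H2), $0<X(u)<\infty$, and $X(u)\to0$ as $\alpha\to0$. Let $\vartheta=c+\frac12\in(2c,1)$. Fix $h_0>0$ so small that
$$2c\,\mathbb Ee^{h_0\lceil E\rceil}\le\vartheta,\qquad1-e^{-h_0}\le(1-2c)/4,$$
and set $u_r=e^{h_0/r}$.

**Lemma 6.** For $r\ge2$,
$$P_0(y^r)\le\vartheta y^r+3X(u_r)^r, \tag{8}$$
and every solution satisfies
$$(\mu+U)(x^r)\le3X(u_r)^r/(1-\vartheta). \tag{9}$$
For $r>0$, $u>1$ and $x_0\ge X(u)$, every solution also satisfies
$$\int_{x_0}^\infty rx^{r-1}G\le2(1-u^{-r})\int_{x_0}^\infty x^r(\mu+U). \tag{10}$$

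*Proof.* By the definition of $X$, we have $Y_x\le u^{\lceil E\rceil}\max(x,X(u))$. Hence $P_0(y^r)\le(\vartheta/c)(cy^r+X(u_r)^r)$. Since $c\ge1/4$, this gives (8). Then (9) follows from $(\mu+U)(f)\le\mu(P_0f)$.

For (10), let $x\ge X(u)$ and $I=(x,ux]$. By (4), $G\ge G(x)-(\mu+U)(I)$ on $I$. The measure $dB/\alpha$ gives $I$ mass at least $1$, so $\mu(I)\ge G(x)-(\mu+U)(I)$. Thus $G(x)\le2(\mu+U)(I)$. Multiply by $rx^{r-1}$ and integrate. ∎

The next result is close to known existence theorems [2, 5]. We prove it because we need it under (H1) and (H2) alone.

**Proposition 7.** There is a unique solution. Its flux is positive, and $\alpha\mapsto\mu_\alpha$ is weakly continuous.

*Proof. Existence.* For a probability measure $\mu$, the mass of $\mu P_\Lambda$ decreases continuously and strictly from $2$ to $0$ as $\Lambda$ goes from $0$ to $\infty$. Let $\Lambda(\mu)$ be the value giving mass $1$, and set $\Phi(\mu)=\mu P_{\Lambda(\mu)}$.

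Let $\mathcal C$ be the set of probability densities $\mu\le2B'/\alpha$ such that $\mu(x^r)\le3X(u_r)^r/(1-\vartheta)$ for all $r\ge2$. By (6) and (8), $\Phi(\mathcal C)\subset\mathcal C$. Also $\Phi(\delta_{X(u_2)})\in\mathcal C$, since $X(u_2)\le X(u_r)$. The set $\mathcal C$ is convex. By the Dunford–Pettis theorem it is weakly compact in $L^1$, hence weakly metrisable.

Suppose $\mu_n\to\mu$ weakly in $\mathcal C$, and let $f\ge0$ be bounded and measurable. The monotone functions $\Lambda\mapsto\mu_n(P_\Lambda f)$ converge pointwise to a continuous limit, hence locally uniformly. Therefore $\Lambda(\mu_n)\to\Lambda(\mu)$ and $\Phi(\mu_n)\to\Phi(\mu)$ weakly. The Schauder–Tychonoff theorem gives a fixed point.

*Positivity.* Let $\sigma\ne0$ be a finite positive measure with $\sigma\ge\sigma P_\Lambda$, and let $a=\inf\operatorname{supp}\sigma$. Markov's inequality gives $p_y((0,3/4])\ge1/3$, so $\sigma K((0,y])>0$ for $y>3a/4$. The density of $\sigma P_\Lambda$ with respect to $dB/\alpha$ is the right side of (6), with $\sigma$ in place of $\mu$. It is therefore locally bounded away from $0$ on $(3a/4,\infty)$. This forces $a=0$. So on each compact interval $\sigma$ dominates a positive multiple of $dB$. Taking $\sigma=\mu$ shows that $G>0$.

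*Uniqueness.* We use a sliding argument in the style of [15]. Let $J=[\varepsilon,R]$ with $\varepsilon<1<R$, and let $f=\mathbf 1_{(0,\varepsilon)}+y^2\mathbf 1_{(R,\infty)}$. Then
$$P_0f\le2B(\varepsilon)/\alpha+2\,\mathbb E[Y_1^2;Y_1>R]\ \text{ on }(0,\varepsilon),\qquad P_0f\le2+\vartheta y^2+3X(u_2)^2\ \text{ on }(R,\infty).$$
So we can choose $J$ such that $P_0f<f$ outside $J$.

Take two solutions with $\Lambda_1\ge\Lambda_2$. The measure $\sigma_t=(\mu_1-t\mu_2)_+$ satisfies $\sigma_t\le\sigma_tP_0$. Testing against $f$ shows that $\sigma_t(J)=0$ implies $\sigma_t=0$. Thus the inequality $\mu_1\le t\mu_2$ holds everywhere as soon as it holds on $J$, and by positivity it holds for large $t$.

Take the least such $t$. Then $\sigma=t\mu_2-\mu_1\ge0$ satisfies $\sigma\ge\sigma P_{\Lambda_2}$. If $\sigma\ne0$, it dominates a positive multiple of $\mu_2$ on $J$, contradicting minimality. Hence $t=1$ and $\mu_1=\mu_2$, and then $\Lambda_1=\Lambda_2$.

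*Continuity.* Let $\alpha_n\to\alpha\in(0,\infty)$. By (4) and (9), $(\mu_{\alpha_n})$ is weakly relatively compact in $L^1$, with bounded moments. The law of $\alpha_nE$ converges in total variation, so $P_\Lambda f$ converges uniformly for bounded $f$. The argument used for $\Phi$ shows that every limit point is a fixed point, and hence equals $\mu_\alpha$. ∎

## 4. Proof of Theorem 1

**The eigenvalue $\lambda_\alpha$.** As $\alpha\to0$, (9) shows that $\mu_\alpha$ and $U_\alpha$ concentrate at $0$. As $\alpha\to\infty$, (4) gives
$$\mu_\alpha((0,R])\le2B(R)/\alpha\to0,\qquad U_\alpha((0,R])\le2\mu_\alpha K((0,R]).$$
So, weakly on $[0,\infty]$,
$$\mu_\alpha\to\delta_L,\qquad\text{and}\quad U_\alpha\to\delta_L\ \text{ if $L=0$ or the second option of (H3) holds.} \tag{11}$$
Since $\lambda\mu=\beta U$, every neighbourhood $W$ of $L$ satisfies
$$U(W)\inf_W\beta\le\lambda\le\frac{\sup_W\beta}{\mu(W)}.$$
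This proves the bounds, except for the lower bound at $L=\infty$ under the first option of (H3). In that case, as in [1], we use $U((0,R])\le2(\lambda/\alpha)\int_0^Rdx/\tau$. This tends to $0$ along any sequence on which $\lambda$ is bounded, and only such sequences matter for the lower bound.

**The eigenvalue $\Lambda_\alpha$.** Put $\bar x=\int xU$, $M_2=(\mu+U)(x^2)$ and $X=X(u_2)$. Taking $\phi=x$ and $\phi=x^2$ in (5) gives
$$\int G=\bar x,\qquad(1-2c)M_2\le2\int xG .$$
By (10), $\int_X^\infty xG\le\frac{1-2c}4M_2\le\frac12\int xG$. Hence
$$\int xG\le2X\bar x,\qquad M_2\le\frac{4X\bar x}{1-2c}.$$
Let $W=[\varepsilon\bar x,X/\varepsilon]$ and $A=5/(1-2c)$. These bounds, together with $G\le2$ and $\int U=1$, show that both $\int_WG$ and $\int_WxU$ lie in $[(1-A\varepsilon)\bar x,\bar x]$. Integrating $\Lambda G=g\,xU$ over $W$ gives, for $\varepsilon<1/A$,
$$(1-A\varepsilon)\inf_Wg\le\Lambda\le(1-A\varepsilon)^{-1}\sup_Wg .$$

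It remains to show that $W$ moves to $L$. If $L=0$, this holds because $X\to0$.

Let $L=\infty$. By Cauchy–Schwarz, $p_y((\delta,1])\ge(\frac12-\delta)^2/c$. For small $\delta$ this is at least $(1+\eta)/2$, with $\eta>0$. Since $G\ge0$,
$$U((\delta R,\infty))\ge2\mu K((\delta R,\infty))-1\ge(1+\eta)\mu((R,\infty))-1\to\eta$$
for every $R$. So $\bar x\to\infty$.

Finally, let $\varepsilon\to0$. ∎

## 5. Proof of Theorem 2

**Tightness.** Fix $u>1$. There is $\varepsilon>0$ such that $B(ux)-B(x)\ge\varepsilon B(x)$ near $L$. Choose $M>1$ with $\varepsilon M^\rho>1$. For $\alpha$ near $L$, every $x\ge Ma_\alpha$ in that neighbourhood satisfies $B(ux)-B(x)\ge\alpha$. If $L=0$, so do all larger $x$, by (H2). Hence $X(u)\le Ma_\alpha$. If $\rho=\infty$, any $M>1$ works.

By (9), all moments of $\hat\mu_\alpha$ and $\hat U_\alpha$ are bounded. Put
$$\hat B(x)=B(a_\alpha x)/\alpha,\qquad\hat T(x,y)=\tilde g(a_\alpha)T(a_\alpha x,a_\alpha y),\qquad\theta_\alpha=\Lambda_\alpha/\tilde g(a_\alpha).$$
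Since $\hat\mu_\alpha((0,x])\le2\hat B(x)\to2x^\rho$, the family $\hat\mu_\alpha$ is tight on $(0,\infty)$ as $\alpha\to L$. Take a sequence along which $\hat\mu_\alpha\to\mu$ and $\theta_\alpha\to\theta'\in[0,\infty]$.

If $\rho=\infty$, then $\mu((0,1))=0$ and $\mu(x^r)\le3/(1-\vartheta)$ for every $r\ge2$. So in that case $\mu=\delta_1$.

**Passage to the limit.** We have $p_{a_\alpha y}\to p$ locally uniformly in $y$. So the rescaled birth sizes $\xi_\alpha$ converge in law to a variable $\xi>0$, the product of independent variables with laws $\mu$ and $p$. By Skorokhod's theorem we may assume that $\xi_\alpha\to\xi$ almost surely, with these variables independent of $E$. The rescaled division sizes then satisfy
$$\hat Y_\alpha=\hat B^{-1}(\hat B(\xi_\alpha)+E)\to Y=\begin{cases}(\xi^\rho+E)^{1/\rho},&\rho<\infty,\\1,&\rho=\infty.\end{cases}$$
In the second case, use $\hat Y_\alpha\ge\hat B^{-1}(E)\to1$, $\xi\le1$, and $\hat B(u^2)-\hat B(u)\to\infty$ for $u>1$.

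By monotonicity, $\hat T\to T_*$ locally uniformly. So $\hat T(\xi_\alpha,\hat Y_\alpha)\to T_*(\xi,Y)<\infty$. This limit vanishes with probability $0$ if $\rho<\infty$, and with probability $p(\{1\})\le c<1/2$ if $\rho=\infty$. By (7),
$$2\,\mathbb E\,e^{-\theta_\alpha\hat T(\xi_\alpha,\hat Y_\alpha)}=1,$$
which therefore excludes $\theta'=0$ and $\theta'=\infty$.

Dominated convergence now applies to all three formulas in (7), with $f$ bounded and continuous, and with $y$ outside a countable set in the first formula. If $\rho<\infty$, Proposition 7 identifies the limit. If $\rho=\infty$, the limits are the stated formulas. So the whole family converges, and the moment bounds give convergence of moments.

**Strong convergence.** If $\tau$ is regularly varying, then (2) holds with $\tilde g=g$, and
$$\hat U_\alpha(y)=\theta_\alpha\,G(a_\alpha y)\,\frac{\tau(a_\alpha)}{\tau(a_\alpha y)}\to v(y)\quad\text{a.e.}$$
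Scheffé's lemma gives $x^r\hat U_\alpha\to x^rv$ in $L^1$. ∎

## 6. Proof of Theorem 3

Here $b$ is slowly varying, so $b(x)\sim B(ex)-B(x)\to L$ as $x\to L$. The function $B(ex)-B(x)$ is continuous and positive, and tends to $0$ at $0$ and to $\infty$ at $\infty$. So for each $C>0$ there are points $z_\alpha\to L$ with $b(z_\alpha)/\alpha\to C$.

### 6.1 Two-sided bounds

**Lemma 8.** Let $\alpha\to L$.

(i) If $C\in(b_-,b_+)$ and $z_\alpha$ is as above, then $\liminf\Lambda_\alpha/g(z_\alpha)>0$. If $\gamma=0$, this lower limit is at least $H(C)$.

(ii) There are $y_\alpha\to L$ such that all limit points of $b(y_\alpha)/\alpha$ in $[0,\infty]$ lie in $[b_-,b_+]$, and
$$\Lambda_\alpha\le g(y_\alpha)\big(H(b(y_\alpha)/\alpha)+o(1)\big).$$

*Proof of (i).* We use a compactly supported subsolution, as in the theory of spreading speeds [16]. Fix $0<h<H(C)$ and set
$$\psi^\delta(\zeta)=\zeta+2(C-\delta)\int_{[\delta,1]}z^\zeta p(dz)-(C+\delta),\qquad\zeta\in\mathbb C.$$
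For small $\delta$, this entire function is strictly convex and coercive on $\mathbb R$, where it increases to $\psi_C$ as $\delta\downarrow0$. By compactness of its sublevel sets, we can fix $\delta$ with $\min_{\mathbb R}\psi^\delta>h$.

As $\omega\to0$, the quotient $\operatorname{Im}\psi^\delta(q+i\omega)/\omega$ tends to $(\psi^\delta)'(q)$, which changes sign at the minimiser. So there is $\zeta=q+i\omega$, with $\omega>0$ and $e^{-\pi/\omega}<\delta$, such that $\psi^\delta(\zeta)$ is real and larger than $h$.

Let $\varphi(x)=\operatorname{Im}x^\zeta=x^q\sin(\omega\log x)$ on $I=[1,e^{\pi/\omega}]$, and $\varphi=0$ elsewhere. For $x\in I$ and $z\in[\delta,1]$ we have $\varphi(zx)\ge\operatorname{Im}(zx)^\zeta$. Hence, whenever $|C'-C|\le\delta$,
$$x\varphi'+C'(2K\varphi-\varphi)\ge\operatorname{Im}\big(\psi^\delta(\zeta)x^\zeta\big)\ge h\varphi\quad\text{in the interior of }I .$$
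Take $\phi=\varphi(\cdot/z_\alpha)$ in (5). Outside $z_\alpha I$ we have $D\phi\ge0$. On $z_\alpha I$ we eventually have $|b/\alpha-C|\le\delta$. By (4),
$$0\ge\int_{z_\alpha I}\frac{\phi G}x\Big(h-\frac{\Lambda}g\Big)dx .$$
Since $G>0$, this gives $\Lambda\ge h\inf_{z_\alpha I}g$. Regular variation of $g$ now gives (i).

*Proof of (ii).* Fix $0<C_1<b_-$ and $C_2>b_+$. Then $q_1:=q(C_1)<0$ and $q_2:=q(C_2)>1$. Let $N=(0,x_0)$ if $L=0$, and $N=(x_0,\infty)$ if $L=\infty$. Choose $x_0$ so that $b$ and $1/b$ are bounded on each part of $N$ that stays away from $L$.

Write $C(x)=b(x)/\alpha$. On $N$ define
$$Q(x)=q\big(\min(\max(C(x),C_1),C_2)\big).$$
Outside $N$, set $Q=q_2$ if $L=0$ and $Q=q_1$ if $L=\infty$.

As $\alpha\to L$, the function $Q$ is constant outside a shrinking neighbourhood of $L$. On $N$ it is a fixed Lipschitz function of $\log C(x)$. Slow variation of $b$ therefore gives, for every $\delta>0$,
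$$\sup_{x>0}\ \sup_{z\in[\delta,1]}|Q(zx)-Q(x)|\to0 .$$
Let $\phi_0(x)=\exp\int_1^xQ(s)\,ds/s$. Since $\phi_0(zx)/\phi_0(x)\le z^{q_1}$ and $m(q_1)<\infty$, we get $K\phi_0=(m(Q)+o(1))\phi_0$, uniformly in $x$.

We modify $\phi_0$ near $0$ so that (5) applies. If $L=\infty$, take $R=x_0$. If $L=0$, take $R=R_\alpha<x_0$ so small that $B(R)\le\alpha^2$ and $Q=q_1$ on $(0,R)$. In both cases $B(R)/\alpha\to0$ and $\phi_0$ decreases on $(0,R)$. Put
$$\phi(x)=\phi_0(R)\,e^{2(B(R)-B(x))/\alpha}\quad(x<R),\qquad\phi(x)=\phi_0(x)\quad(x\ge R).$$
Then $\phi\le(1+o(1))\phi_0$, so $K\phi\le(m(Q)+o(1))\phi$ on $[R,\infty)$. For $\alpha$ near $L$ we estimate $D\phi$ in three regions.

* On $(0,R)$ we have $\phi'G=-2\phi\mu$ and $2K\phi\le3\phi$. So $D\phi\le0$.
* If $L=0$, then on $[x_0,\infty)$ the function $\phi$ is a multiple of $x^{q_2}$. Since $2m(q_2)<1$, we have $2K\phi-\phi\le-\eta\phi$ there, for a fixed $\eta\in(0,1)$. Choose $u>1$ with $2(1-u^{-q_2})\le\eta$. Eventually $X(u)\le x_0$, and (10) gives $\int_{x_0}^\infty D\phi\le0$.
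* On $N\cap[R,\infty)$,
$$D\phi\le\frac{\phi G}x\Big[\psi_{C(x)}(Q(x))+o(1)\,C(x)-\frac\Lambda{g(x)}\Big].$$

Since $\int D\phi=0$ and $G>0$, the bracket is nonnegative at some $y_\alpha\in N$. Now $\psi_C(q_1)\le H(C_1)<0$ for $C<C_1$, and $\psi_C(q_2)\le CH(C_2)/C_2<0$ for $C>C_2$. So eventually $C(y_\alpha)\in[C_1,C_2]$. This gives $y_\alpha\to L$ and the stated inequality. Since $\Lambda>0$, every limit point $C$ of $C(y_\alpha)$ satisfies $H(C)\ge0$. ∎

**Proof of Theorem 3(b).** If $x_\alpha\to L$ and $b(x_\alpha)/\alpha\to C\in(0,\infty)$ along a sequence, then $g(x_\alpha)\sim C^kF(\alpha)$ along it. The two parts of Lemma 8 now give matching bounds. ∎

### 6.2 Uniqueness of the critical profile

**Lemma 9.** Problem (3) has at most one solution. Any solution is positive and, if $\gamma>0$, has the tail stated in Theorem 3.

*Proof.* Write $C=b_\pm$. An integrating factor shows that $G(y)>0$ whenever $\mu_*K((0,y])>0$. Positivity then follows as in Proposition 7.

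*Case $\gamma<0$.* Put $d=-\gamma$ and $M(r)=\int x^{r-1}G$, so that $M(0)=1/C$ and $M(d)=1$. Identity (5) holds for $(G,\mu_*,v)$ and $\phi=\min(x,R)^r$. Using $K\phi\le\phi$ and letting $R\to\infty$ gives $M(r+d)\le(r+C)M(r)$. So $M$ is finite on $[0,\infty)$. Taking $\phi=x^r$ now gives
$$M(r+d)=\psi_C(r)M(r).$$
This determines $M(nd)$ for all integers $n\ge1$.

We conclude as in the Bohr–Mollerup theorem. Since $M$ is log-convex, for $t\in[0,1]$,
$$\psi_C(nd-d)^t\le\frac{M(nd+td)}{M(nd)}\le\psi_C(nd)^t .$$
Also $\psi_C(r)\sim r$ as $r\to\infty$. So for two solutions the ratio $M_1/M_2$ tends to $1$. This ratio is $d$-periodic, so it equals $1$. Uniqueness of the Mellin transform gives $G_1=G_2$.

*Case $\gamma>0$.* Put $q=q_+$ and $w(s)=e^{qs}G(e^s)$. Let $\Pi$ be the image of $2Cz^qp(dz)$ under $t=-\log z$. The relations $\psi_C(q)=\psi_C'(q)=0$ say that $\Pi$ has mass $C-q$ and first moment $1$. Also $\int e^{qt}\,\Pi(dt)=2C$. The function $w$ is locally absolutely continuous, and differentiating (3) gives, a.e.,
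$$w'(s)=\int\big(w(s+t)-w(s)\big)\Pi(dt)-e^{-\gamma s}w(s). \tag{12}$$

For $t\ge0$ let $j(t)=\Pi((t,\infty))$ and $k(t)=\int_t^\infty j$. Then $j$ is a probability density and $k(0)=1$. Both $e^{qt}j$ and $e^{qt}k$ are bounded and integrable. For a locally absolutely continuous $f$ with $e^{-qs}f$ bounded, define $F_f(s)=\int_0^\infty k(t)f(s+t)\,dt$. Then
$$F_f'(s)=\int_0^\infty j(t)f(s+t)\,dt-f(s),\qquad F_f''(s)=\int\big(f(s+t)-f(s)\big)\Pi(dt)-f'(s),$$
and $F_f'(-\infty)=0$. By (12), $F_w''=e^{-\gamma s}w$, so $F_w$ is convex and increasing.

We claim that $w(s)\sim\ell s$ as $s\to\infty$, with $\ell>0$. Choose $\delta$ with $k\ge1/2$ on $[0,\delta]$. For $s\ge0$,
$$\int_s^{s+\delta}w\le2F_w(s)\le2\big(F_w(0)+sF_w'(s)\big),$$
and therefore
$$F_w'(s+\delta)\le F_w'(s)+2e^{-\gamma s}\big(F_w(0)+sF_w'(s)\big).$$
By the discrete Gronwall inequality, $F_w'$ increases to a finite limit $A>0$. Hence $F_w\sim As$ and $\int_s^{s+\delta}w=O(s)$. Since $F_w'\ge0$, we get $w(s)\le\int j(t)w(s+t)\,dt=O(s)$. Then $w'=O(s)$ by (12).

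So the functions $w(s+\cdot)/s$ are relatively compact for locally uniform convergence as $s\to\infty$. Each limit $f$ is bounded and continuous. Because $F_w'$ is bounded, it satisfies $f=\int j(t)f(\cdot+t)\,dt$. By the Choquet–Deny theorem [17], a bounded continuous function invariant under convolution with a probability density is constant. Since $F_w\sim As$, the constant is $\ell=A/\int k$. This proves the claim, and with it the tail of $v$.

Given two solutions, let $f=|w_1/\ell_1-w_2/\ell_2|$, so that $f=o(s)$. Multiplying (12) for the difference by its sign gives $F_f''\ge e^{-\gamma s}f$. But $F_f'(-\infty)=0$ and $F_f=o(s)$, so $f=0$. The normalisation then gives $w_1=w_2$. ∎

### 6.3 Proof of Theorem 3(a)

**The scale.** By Theorem 1, $\Lambda_\alpha\to\lim_Lg\in\{0,\infty\}$. Since $g$ has index $\gamma\ne0$, it has an asymptotic inverse. So we can choose $a_\alpha\to L$ with $g(a_\alpha)\sim\Lambda_\alpha$. For $C\in(b_-,b_+)$, Lemma 8 gives $g(z_\alpha)=O(g(a_\alpha))$ and $g(a_\alpha)=O(g(y_\alpha))$.

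If $\gamma>0$, Potter's bounds give $z_\alpha=O(a_\alpha)$ and $a_\alpha=O(y_\alpha)$. Since $b$ is slowly varying and equivalent to an increasing function,
$$C\le\liminf b(a_\alpha)/\alpha\le\limsup b(a_\alpha)/\alpha\le b_+ .$$
Let $C\uparrow b_+$. If $\gamma<0$, then $y_\alpha=O(a_\alpha)$ and $a_\alpha=O(z_\alpha)$, and we let $C\downarrow b_-$. In both cases $b(a_\alpha)\sim b_\pm\alpha$.

**The profile.** Extend $K$ to $[0,\infty]$ by fixing both endpoints; it then preserves continuous functions. Take a sequence along which $\hat\mu_\alpha\to\mu$ and $\hat U_\alpha\to V$ weakly on $[0,\infty]$. By (4),
$$\hat\mu_\alpha(x)=\frac{b(a_\alpha x)}\alpha\,\frac{G_\alpha(a_\alpha x)}x,\qquad\hat U_\alpha(x)=\frac{\Lambda_\alpha}{g(a_\alpha x)}\,\frac{G_\alpha(a_\alpha x)}x .$$
These densities are locally uniformly bounded. So $\mu$, $V$ and $\mu K$ have no atoms in $(0,\infty)$, and
$$G_\alpha(a_\alpha x)\to G(x):=(2\mu K-\mu-V)([0,x]).$$
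The two densities therefore converge pointwise to $b_\pm G/x$ and $x^{-1-\gamma}G$.

It remains to exclude mass at the endpoints. We have
$$G(0+)=\mu(\{0\})-V(\{0\}),\qquad G(\infty-)=V(\{\infty\})-\mu(\{\infty\}).$$
Both vanish, because $\int G\,dx/x<\infty$.

Next, $\hat\mu_\alpha/\hat U_\alpha=\beta(a_\alpha x)/\lambda_\alpha$ and $\beta(a_\alpha)/\lambda_\alpha\to b_\pm$. Potter's bounds for $\beta$ hold in a fixed neighbourhood of $L$. By (11), its complement has mass $o(1)$ under both $\mu_\alpha$ and $U_\alpha$. For $\gamma>0$ we obtain
$$\hat\mu_\alpha((0,\delta))+\hat U_\alpha((1/\delta,\infty))\le A\delta^{|\gamma|/2}+o(1),$$
with $A$ independent of $\delta\in(0,1)$. For $\gamma<0$ the same holds with $\hat\mu_\alpha$ and $\hat U_\alpha$ exchanged. So at each endpoint one of the two equal atoms is zero, and hence both are.

The limit therefore solves (3). Lemma 9 and Scheffé's lemma complete the proof. ∎

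## 7. Proofs of Theorem 4 and Corollary 5

**Step 1: a continuous scale.** Replace $a_\alpha$ by the solution $a$ of $\int\frac x{x+a}\,\mu_\alpha(dx)=\frac12$. The ratio of the new scale to the old one has a finite positive limit, so self-similarity is preserved. By Proposition 7 and (11), $a_\alpha$ is now continuous in $\alpha$ and tends to $0$ and to $\infty$ with $\alpha$. Hence
$$n(t)=\min\{\alpha:\ a_\alpha=t\}$$
is well defined and increasing, and $n(t)\to L$ as $t\to L$.

Let $\mu$ and $V$ be the limits of $\hat\mu_\alpha$ and $\hat U_\alpha$, and let $K_*$ be the operator associated with $p$. The measures $\mu$, $V$ and $\mu K_*$ have no atoms. So $\hat G_\alpha=G_\alpha(a_\alpha\cdot)$ converges uniformly to the continuous function $G(x)=(2\mu K_*-\mu-V)((0,x])$.

**Step 2: $G$ is not identically zero.** Suppose it is. The function $\Delta(x)=B(u_2x)-B(x)$ is continuous and positive, with $\Delta(0+)=0$ and $\Delta(\infty)=\infty$. Taking its last passage points at levels tending to $L$, we find $t_i\to L$ such that $\Delta\ge\Delta(t_i)$ on $[t_i,\infty)$.

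Fix $\varepsilon>0$ and take $\alpha=n(t_i/\varepsilon)$. By (4),
$$\hat\mu_\alpha((\varepsilon,u_2\varepsilon])\le\|\hat G_\alpha\|_\infty\,\Delta(t_i)/\alpha .$$
The left side has a positive limit, so $\Delta(t_i)/\alpha\to\infty$. Hence eventually $X(u_2)\le t_i=\varepsilon a_\alpha$, and (9) gives $\mu(x^2)\le3\varepsilon^2/(1-\vartheta)$. This is impossible for small $\varepsilon$.

**Step 3: regular variation.** Choose a bounded open interval $I$ on which $G$ is bounded away from $0$. By (4), for compact intervals $J\subset I$, as $t\to L$,
$$\frac1{n(t)}\int_{tJ}dB\to\int_J\frac{d\mu}G,\qquad\Lambda_{n(t)}\int_{tJ}\frac{dx}\tau\to\int_J\frac{dV}G .$$
Both statements have the form $\sigma(tJ)/N(t)\to\sigma_*(J)$, where $\sigma_*$ has a positive density.

For $u$ near $1$ this implies $N(ut)/N(t)\to\sigma_*(uJ)/\sigma_*(J)$. Taking products, the limit of $N(ut)/N(t)$ exists for every $u>0$. It is multiplicative and continuous at $1$, so it equals $u^k$ for some real $k$. Consequently $\sigma(tuJ)/N(t)\to u^k\sigma_*(J)$ for all $u>0$. So $\sigma(t\,\cdot)/N(t)$ converges on all compact intervals of $(0,\infty)$ to a measure homogeneous of degree $k$, that is, to a positive multiple of $s^{k-1}ds$.

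Call the two limits $As^{\rho-1}ds$ and $A's^{-\nu}ds$. This gives both limit relations of the theorem, with $\tilde g(t)=\Lambda_{n(t)}/A'$. Since $n$ is increasing, $\rho\ge0$.

**Step 4: $(\rho,\nu)\ne(0,1)$.** Otherwise, passing to the limit in (4) gives $\mu=AG/x$ and $V=A'G/x$. Both are probability measures, so $V=\mu$ and $dG=2\mu K_*-2\mu$. Integrate $x^{i\omega}$ against $dG$ and use $G(0+)=G(\infty)=0$. This gives
$$\Big(2\int z^{i\omega}p(dz)-2+\frac{i\omega}A\Big)\,\mu(x^{i\omega})=0 .$$
For small $\omega$ the second factor is nonzero, so $\int\cos(\omega\log z)\,p(dz)=1$. This forces $p=\delta_1$, contradicting the fact that $p$ has mean $1/2$. Theorem 4 is proved. ∎

**Proof of Corollary 5.** Suppose the two conditions hold. Then $\rho=1+\gamma-\nu\ge0$. If $\rho>0$, Karamata's theorem shows that $B$ is regularly varying of index $\rho$. Theorem 2 applies, and its limits are positive by Proposition 7. If $\rho=0$, then $\gamma\ne0$ and Theorem 3(a) applies.

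Conversely, suppose the problem is self-similar, and apply Theorem 4. Fix $u>1$. By monotonicity, for $x$ near $L$:

* $1/\tau(x)$ lies between the values of $T(x,sx)/((s-1)x)$ at $s=u$ and $s=1/u$;
* $\beta(x)$ lies between the values of $(B(sx)-B(x))/T(x,sx)$ at $s=u$ and $s=1/u$.

Letting $x\to L$ and then $u\downarrow1$ gives $\tau\sim x\tilde g$ and $\beta\sim An\tilde g$. By Step 3, $\tau$ and $\beta$ are then regularly varying, with indices $\nu$ and $\gamma=\rho+\nu-1$. Finally $b\sim An$ with $n$ increasing, and $(\nu,\gamma)\ne(1,0)$ by Step 4. ∎
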